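\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A short solution of the inverse Sturm--Liouville problem with mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $H\psi=-\psi''+q\psi$, $\psi(0)=0$, $\psi'(1)+b\psi(1)=0$. Chelkak and Korotyaev proved that the eigenvalues and norming constants of $H$ are global real-analytic coordinates of $(q;b)\in L^2(0,1)\times\R$, and they expressed $b$ in these coordinates. We give a short self-contained proof of their theorem. The inverse map is assembled from the local inverse at the origin and one explicit transformation. Injectivity then follows from the identity theorem for analytic functions.
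\end{abstract}

\section{Introduction and main results}

This note concerns the self-adjoint operator
\[
H\psi=-\psi''+q(x)\psi,\qquad \psi(0)=0,\quad \psi'(1)+b\psi(1)=0,
\]
in $L^2(0,1)$. The pair $p=(q;b)$ ranges over the real space $X=L^2(0,1)\times\R$ with the norm $\|p\|=\|q\|+|b|$, where $\|q\|$ is the $L^2$ norm. The problem is to describe the correspondence between $p$ and the spectral data of $H$.

The analytic approach to such problems is due to Trubowitz and his co-authors, see \cite{IT}, \cite{DT} and the book \cite{PT}. For the operator $H$ it was carried through by Chelkak and Korotyaev \cite{CK}. Their proof has the following parts:

\smallskip
\noindent i) asymptotics and analyticity of the spectral data;

\noindent ii) a uniqueness theorem, proved by estimating entire functions on large circles;

\noindent iii) invertibility of the derivative at every point, proved by computing gradients, constructing a biorthogonal system and using the Fredholm alternative;

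\noindent iv) existence, deduced from the solution of the Dirichlet inverse problem for even potentials on $[0,2]$ and from a Darboux transformation.
\smallskip

\noindent The closest later work is that of Chelkak \cite{C}. For Dirichlet conditions he shortened the existence proof by a fixed point argument, which needs the derivative at the origin only. There the uniqueness theorem and the Darboux lemmas are quoted from \cite{PT}, and analyticity of the inverse is not considered. Hryniv \cite{H} obtained analyticity of the inverse for related data from the Gelfand--Levitan--Marchenko equation and bounds for Riesz bases. Guliyev \cite{G1} and Korotyaev \cite{K} transfer results between different boundary conditions, starting from an inverse problem that has already been solved.

Our aim is to show that parts ii) and iii) can be dropped, and that iv) needs no other inverse problem. We first fix the notation. Let $\la_0<\la_1<\dots$ be the eigenvalues of $H$. Let $\vp_\la(x)$ and $\xi_\la(x)$ solve
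\begin{equation}\label{ode}
-y''+qy=\la y
\end{equation}
with $\vp_\la(0)=0$, $\vp_\la'(0)=1$ and $\xi_\la(1)=1$, $\xi_\la'(1)=-b$. The eigenvalues are the zeros of
\[
w(\la)=\vp_\la'(1)+b\vp_\la(1).
\]
A prime stands for $\partial/\partial x$ and a dot for $\partial/\partial\la$. The norming constants are
\[
\nu_n=\log\big[(-1)^n\vp_{\la_n}(1)\big],\qquad n\ge0 .
\]
Put $k_n=\pi(n+\frac12)$. For $p=0$ one has $\la_n=k_n^2$ and $\nu_n=-\log k_n$. We measure the deviation from these values by
\[
c=\int_0^1q\,dx+2b,\qquad \mu_n=\la_n-k_n^2-c,\qquad \kappa_n=\nu_n+\log k_n .
\]
Let $\ell^2_1$ be the space of real sequences with $\sum_{n\ge0}(n+1)^2\kappa_n^2<\infty$, and let
\[
\cM=\{\mu\in\ell^2:\ k_0^2+\mu_0<k_1^2+\mu_1<\dots\},\qquad \cD=\R\times\cM\times\ell^2_1 .
\]
The set $\cD$ is open and convex in the Hilbert space $Y=\R\times\ell^2\times\ell_1^2$.

\begin{theorem}[Chelkak, Korotyaev \cite{CK}]\label{main}
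(i) The map
\[
\Phi:\ p\mapsto\big(c\,;\{\mu_n\}_0^\infty;\{\kappa_n\}_0^\infty\big)
\]
is a real-analytic bijection of $X$ onto $\cD$, and its inverse is real-analytic.

\noindent (ii) For every $p=(q;b)\in X$,
\begin{equation}\label{identity}
b=\sum_{n\ge0}\Big(2-\frac{e^{\nu_n}}{|\dot w(\la_n)|}\Big).
\end{equation}
\end{theorem}

\noindent{\it Remarks.} i) We reach arbitrary data by inverting $\Phi$ near $0$ and then changing finitely many data. This scheme comes from \cite{PT} (see also \cite{C}), and so does the device of first moving the low eigenvalues to the left. The new point is to perform it \emph{analytically in the data}. This produces an analytic map $\Psi:\cD\to X$ with $\Phi\circ\Psi=\mathrm{id}$. The identity $\Psi\circ\Phi=\mathrm{id}$ holds near $0$, and hence everywhere. Thus uniqueness and analyticity of the inverse require no further work.

\noindent ii) The transformation in Lemma \ref{darboux} is a double Darboux transformation; compare \cite[Ch.~5, 6]{PT}, \cite{GST} and \cite[Lemma 4.2]{CK}. We write it so that one formula changes both $\la_n$ and $\nu_n$, and the new data can be read off in one line. Its denominator is shown to be positive by the argument behind Temple's inequality.

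\noindent iii) Identity (\ref{identity}) is proved in \cite{CK} by contour integration. Related identities are due to Jodeit and Levitan \cite{JL} and to Guliyev \cite{G2}. We obtain it from a Rellich-type identity and the variational description of the Weyl function.

\smallskip
Section 2 contains the asymptotics and the proof of (\ref{identity}). In Section 3 we show that $\Phi$ is analytic and invert it near $0$. Section 4 completes the proof of Theorem \ref{main}.

\section{Preliminaries and proof of identity (\ref{identity})}

We use the following textbook facts and no result of inverse spectral theory.

\smallskip
\noindent (A) The solutions $\vp_\la$, $\xi_\la$ belong to $W^{2,2}(0,1)$. As elements of $C^1[0,1]$, they are entire functions of complex $(\la,q,b)$. See \cite[Ch.~1]{PT}.

\noindent (B) The spectrum of $H$ is discrete, simple and bounded below. The normalized eigenfunctions $\psi_n$, $\psi_n'(0)>0$, form an orthonormal basis, and $\psi_n$ has exactly $n$ zeros in $(0,1)$. The quadratic form of $H$ is $\int_0^1(f'^2+qf^2)\,dx+bf(1)^2$, with the domain $F=\{f\in W^{1,2}(0,1):f(0)=0\}$. See \cite{T}, \cite{Z}.

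\noindent (C) A map between real Banach spaces is real-analytic if it is locally the restriction of a holomorphic map between their complexifications. Uniform limits of holomorphic maps are holomorphic, and the implicit and inverse function theorems hold for analytic maps \cite[Appendices A, B]{PT}. Two real-analytic maps on an open convex set which agree near one point agree everywhere: apply the one-variable identity theorem on segments issuing from that point.
\smallskip

For a given $n$ we write
\[
g=\vp_{\la_n},\qquad \gamma_n=g(1),\qquad\text{so that}\quad g=\gamma_n\xi_{\la_n}.
\]
In particular $\gamma_n\neq0$, and (B) shows that its sign is $(-1)^n$. Thus $\nu_n$ is well defined and $\gamma_n=(-1)^ne^{\nu_n}$. Let $\{f,y\}=fy'-f'y$. Every solution $y$ of (\ref{ode}) satisfies $\{g,y\}'=(\la_n-\la)gy$. Hence
\begin{equation}\label{lagrange}
\{g,\vp_\la\}(x)=(\la_n-\la)\int_0^xg\vp_\la,\qquad
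\{g,\xi_\la\}(x)=-(\la_n-\la)\int_x^1g\xi_\la .
\end{equation}

\begin{lemma}\label{simple}
The functions $\la_n$ and $\nu_n$ are real-analytic on $X$, and
\[
\psi_n(1)^2=e^{\nu_n}/|\dot w(\la_n)|.
\]
\end{lemma}

\begin{proof}
At $x=1$ the first formula in (\ref{lagrange}) reads $\gamma_nw(\la)=(\la_n-\la)\int_0^1g\vp_\la$. Therefore $\gamma_n\dot w(\la_n)=-\|g\|^2\ne0$. This gives the formula for $\psi_n(1)^2=\gamma_n^2/\|g\|^2$. By the implicit function theorem, the zero $\la_n$ of $w$ continues to an analytic branch of eigenvalues near any given $p$. The corresponding eigenfunctions are $C^1$-close to $g$ and vanish at $0$. Since the zeros of $g$ are simple and $g(1)\neq0$, they have $n$ zeros in $(0,1)$. So the branch is $\la_n$, and $\nu_n$ is analytic by (A).
\end{proof}

Let $B_r$ be the ball $\|p\|<r$ in the complexification of $X$, and put
\[
C_n(q)=\int_0^1q(x)\cos2k_nx\,dx,\qquad S_n(q)=\int_0^1q(x)\sin2k_nx\,dx .
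\]
The functions $\sqrt2\cos2k_nx$, $\sqrt2\sin2k_nx$, $n\ge0$, form the antiperiodic Fourier basis of $L^2(0,1)$, which is orthonormal.

\begin{lemma}\label{asympt}
There is a constant $A$ with the following property. If $r>0$ and $k=k_n\ge Ar$, then $\mu_n$ and $\kappa_n$ extend holomorphically to $B_r$ and satisfy there
\begin{equation}\label{as1}
\mu_n=-C_n(q)+O\Big(\frac{r^2}{k}\Big),\qquad
\kappa_n=\frac{S_n(q)}{2k}-\frac{c-C_n(q)}{2k^2}+O\Big(\frac{r^2}{k^2}\Big).
\end{equation}
For real $p\in B_r$ and $x\in[0,1]$,
\begin{equation}\label{as2}
\psi_n(x)=\sqrt2\sin kx+O(r/k),\qquad \psi_n'(x)=\sqrt2\,k\cos kx+O(r).
\end{equation}
The implied constants are absolute.
\end{lemma}

\begin{proof}
Let $p\in B_r$ and $|z|\le3r$. The function $u=k\vp_{k^2+z}$ satisfies
\[
u(x)=\sin kx+\frac1k\int_0^x\sin k(x-t)\,(q(t)-z)u(t)\,dt .
\]
Since $\int_0^1|q-z|\le4r$, for $A\ge8$ we get $\max|u|\le2$, and then
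\begin{equation}\label{u}
u=\sin kx+O(r/k),\qquad u'=k\cos kx+O(r).
\end{equation}
Put $x=1$ in the integral equation and in its derivative. Using $\cos k=0$, $\sin k=(-1)^n$ and (\ref{u}), we find
\begin{align}
(-1)^nu(1)&=1+\frac1k\int_0^1(q-z)u\cos kt\,dt
=1+\frac{S_n(q)}{2k}-\frac{z}{2k^2}+O\Big(\frac{r^2}{k^2}\Big),\label{u1}\\
(-1)^nu'(1)&=\int_0^1(q-z)u\sin kt\,dt
=\frac12\Big(\int_0^1q\,dt-C_n(q)-z\Big)+O\Big(\frac{r^2}{k}\Big).\notag
\end{align}
Consequently,
\[
2(-1)^nk\,w(k^2+z)=c-C_n(q)-z+O(r^2/k).
\]
Here $|c-C_n(q)|=|2\int_0^1q\sin^2kt\,dt+2b|<2r$, and the error term is less than $r$ if $A$ is large. By Rouch\'e's theorem the left side has exactly one zero $z(p)$ in the disc $|z|<3r$. This zero is simple, hence holomorphic in $p\in B_r$, and
\[
z(p)=c-C_n(q)+O(r^2/k).
\]
For real $p$ the number $k^2+z(p)$ is an eigenvalue of $H$. Its index is locally constant, because the $\la_m$ are continuous and distinct, and it equals $n$ at $p=0$. Thus $\mu_n=z(p)-c$, and $\kappa_n$ is the logarithm of (\ref{u1}) at $z=z(p)$. The expression (\ref{u1}) is $1+O(r/k)$, so for large $A$ its logarithm is holomorphic, and (\ref{as1}) follows. Finally, (\ref{as2}) follows from (\ref{u}) and $\psi_n=u/\|u\|$.
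\end{proof}

\begin{lemma}\label{sum}
For every $p\in X$ we have $b=\sum_{n\ge0}(2-\psi_n(1)^2)$, and the series converges absolutely.
\end{lemma}

\begin{proof}
Here the implied constants depend on $p$. By (\ref{as1}), $\la_n=k_n^2+O(1)$. Integrating
\[
\big[x(\psi_n'^2+\la_n\psi_n^2)-\psi_n\psi_n'\big]'=2\la_n\psi_n^2+q\,(2x\psi_n\psi_n'-\psi_n^2)
\]
over $[0,1]$ and using (\ref{as2}), we obtain
\[
(\la_n+b^2+b)\psi_n(1)^2=2\la_n+2k_nS_n(xq)+O(1).
\]
Hence $2-\psi_n(1)^2=O(k_n^{-1}|S_n(xq)|+k_n^{-2})$. This is summable, since $\{S_n(xq)\}\in\ell^2$.

For large $\tau>0$ and $f\in F$ put $E(f)=\|f'\|^2+\tau^2\|f\|^2$. The quadratic form of $H+\tau^2$ makes $F$ a Hilbert space with the orthonormal basis $(\la_n+\tau^2)^{-1/2}\psi_n$. By Parseval's identity, the squared norm of the functional $f\mapsto f(1)$ on this space is
\[
M=\sum_{n\ge0}\frac{\psi_n(1)^2}{\la_n+\tau^2}.
\qquad\text{Thus}\qquad
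\frac1M=b+\min_{f\in F,\ f(1)=1}\Big(E(f)+\int_0^1qf^2\Big).
\]
For $p=0$ the sum is $M_0=\sum2/(k_n^2+\tau^2)$ and the minimizer is $\sinh\tau x/\sinh\tau$, so $1/M_0=\tau\coth\tau$. Since $\max f^2\le2\|f\|\,\|f'\|\le E(f)/\tau$, we have
\[
\Big|\int_0^1qf^2\Big|\le\|q\|\,\|f\|\max|f|\le\|q\|\,\tau^{-3/2}E(f).
\]
Therefore $1/M=b+1/M_0+O(\tau^{-1/2})$, and as $\tau\to\infty$,
\[
\tau^2(M_0-M)=\tau M_0\cdot\tau M\cdot(1/M-1/M_0)\to b .
\]
On the other hand,
\[
\tau^2(M_0-M)=\sum_{n\ge0}\frac{\tau^2}{\la_n+\tau^2}\big(2-\psi_n(1)^2\big)
+\sum_{n\ge0}\frac{\tau^2}{\la_n+\tau^2}\cdot\frac{2(\la_n-k_n^2)}{k_n^2+\tau^2}.
\]
For large $\tau$ all the factors $\tau^2/(\la_n+\tau^2)$ lie in $(0,2)$. So the first sum tends to $\sum(2-\psi_n(1)^2)$ by dominated convergence, and the second is $O(M_0)\to0$.
\end{proof}

\section{Analyticity and local isomorphism at the origin}

\begin{lemma}\label{local}
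(i) $\Phi$ is a real-analytic map from $X$ into $\cD$, and $\Phi(0)=0$.

\noindent (ii) For some $\varepsilon>0$, $\Phi$ maps a neighborhood of $0\in X$ bijectively onto the ball $\{d\in Y:\|d\|<\varepsilon\}$, with a real-analytic inverse $\Psi_0$.
\end{lemma}

\begin{proof}
Define a bounded linear operator $L:X\to Y$ by
\[
Lp=\Big(c\,;\ \{-C_n(q)\}_0^\infty;\ \Big\{\frac{S_n(q)}{2k_n}-\frac{c-C_n(q)}{2k_n^2}\Big\}_0^\infty\Big).
\]
It is invertible. Indeed, the equation $Lp=(c;\mu;\kappa)$ prescribes the Fourier coefficients $C_n(q)=-\mu_n$ and $S_n(q)=2k_n\kappa_n+(c+\mu_n)/k_n$, which are square summable. They determine $q$, and then $c$ determines $b$.

Fix $r>0$. By Lemma \ref{asympt}, the coordinates of $\Phi-L$ with $k_n\ge Ar$ are holomorphic on $B_r$. They are bounded there by constant multiples of the fixed sequences $\{r^2/k_n\}\in\ell^2$ and $\{r^2/k_n^2\}\in\ell^2_1$. So this part of $\Phi-L$ is a uniformly convergent series of holomorphic maps. The finitely many other coordinates are real-analytic by Lemma \ref{simple}. Since $r$ is arbitrary and the eigenvalues increase, (i) follows.

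If $r\le k_0/A$, these bounds apply to all coordinates. Hence $\Phi(p)=Lp+O(\|p\|^2)$ as $p\to0$, and the inverse function theorem gives (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}

We keep the notation $g$, $\gamma_n$ of Section 2 and put $\la_{-1}=-\infty$.

\begin{lemma}\label{positive}
If $\la_{n-1}<\la<\la_{n+1}$, then
\[
\int_0^xg\vp_\la>0\quad(0<x\le1),\qquad \gamma_n\int_x^1g\xi_\la>0\quad(0\le x<1).
\]
\end{lemma}

\begin{proof}
For $\la=\la_n$ both expressions are integrals of $g^2$. By continuity in $\la$, it suffices to show that they do not vanish for $\la\ne\la_n$.

Suppose that the first one vanishes at some $x\in(0,1]$. By (\ref{lagrange}), $\{g,\vp_\la\}(x)=0$. So there is a function $f$ in the domain of $H$ which equals $\vp_\la$ on $[0,x]$ and a multiple of $g$ on $[x,1]$. The function $(H-\la)f$ vanishes on $(0,x)$, and $(H-\la_n)f$ vanishes on $(x,1)$. Hence
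\[
0=\big\langle(H-\la)f,(H-\la_n)f\big\rangle=\sum_{m\ne n}(\la_m-\la)(\la_m-\la_n)\langle f,\psi_m\rangle^2 .
\]
All the products $(\la_m-\la)(\la_m-\la_n)$ here are positive, so $f$ is a multiple of $g$. This is impossible, because on $(0,x)$ it is a nontrivial solution of (\ref{ode}) with $\la\ne\la_n$.

For the second expression, join a multiple of $g$ on $[0,x]$ to $\xi_\la$ on $[x,1]$ and argue in the same way.
\end{proof}

\begin{lemma}\label{darboux}
For every $n\ge0$ there is a real-analytic map $T_n$ from the open set
\[
\{(p,s,t)\in X\times\R^2:\ \la_{n-1}(p)<\la_n(p)+s<\la_{n+1}(p)\}
\]
into $X$ such that $T_n(p,0,0)=p$ and the point $\wt p=T_n(p,s,t)$ satisfies
\[
c(\wt p)=c(p),\qquad \la_m(\wt p)=\la_m(p)+s\delta_{mn},\qquad \nu_m(\wt p)=\nu_m(p)+t\delta_{mn},\quad m\ge0 .
\]
\end{lemma}

\begin{proof}
Put $\la=\la_n+s$, $\gamma=e^t\gamma_n$ and
\[
h=\vp_\la-\gamma\xi_\la,\qquad \eta(x)=\int_0^xg\vp_\la+\gamma\int_x^1g\xi_\la .
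\]
By Lemma \ref{positive}, $\eta>0$ on $[0,1]$. Define $T_n(p,s,t)=(\wt q;\wt b)$ by
\begin{equation}\label{T}
v=h/\eta,\qquad \wt q=q-2(gv)',\qquad \wt b=b+(gv)(1).
\end{equation}
By (A) and Lemma \ref{simple}, $g$, $h$ and $\eta$ are real-analytic functions of $(p,s,t)$ with values in the Banach algebra $C^1[0,1]$. Hence so is $gv$, and $T_n$ is real-analytic. If $s=t=0$, then $h=0$ and $\wt p=p$. The equality $c(\wt p)=c(p)$ holds because $g(0)=0$.

We now solve the new equation. We have $\eta'=gh$ and, by (\ref{lagrange}), $\{g,h\}=(\la_n-\la)\eta$. In terms of $v$ this means
\[
h'/\eta=v'+gv^2,\qquad gh'/\eta=g'v+\la_n-\la .
\]
Differentiating the first relation and substituting the second, we get
\[
v''=(q-\la)v-v\,(g'v+\la_n-\la)-(gv^2)'=(\wt q-\la_n)v .
\]
Let $y$ solve $-y''+qy=zy$, and let $I$ satisfy $I'=gy$ and $\{g,y\}=(\la_n-z)I$. Then
\[
(vI)''=v''I+2(gv)'y+v\{g,y\}=(\wt q-z)vI+(q-\wt q)y ,
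\]
that is, $(y-vI)''=(\wt q-z)(y-vI)$. In view of (\ref{lagrange}), the functions
\[
\wt\vp_z=\vp_z-v\int_0^xg\vp_z,\qquad \wt\xi_z=\xi_z+v\int_x^1g\xi_z
\]
therefore solve $-y''+\wt qy=zy$. They have the initial values $\wt\vp_z(0)=0$, $\wt\vp_z'(0)=1$ and $\wt\xi_z(1)=1$, $\wt\xi_z'(1)=-\wt b$. So they are the solutions $\vp_z$, $\xi_z$ belonging to $\wt p$.

Using $\vp_{\la_m}=\gamma_m\xi_{\la_m}$ and the orthogonality of eigenfunctions, we find
\[
\wt\vp_{\la_m}-\gamma_m\wt\xi_{\la_m}=-v\int_0^1g\vp_{\la_m}=0\quad(m\ne n),\qquad
\wt\vp_\la-\gamma\wt\xi_\la=h-v\eta=0 .
\]
Thus every $z=\la_m+s\delta_{mn}$ is an eigenvalue for $\wt p$, with $\wt\vp_z(1)=\gamma_me^{t\delta_{mn}}$. Its index $j(m)$ is strictly increasing in $m$. Both spectra have the asymptotics $k_m^2+O(1)$, so $j(m)=m$ for large $m$, and hence for all $m$. This proves the formulas for $\la_m(\wt p)$ and $\nu_m(\wt p)$.
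\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Part (ii) follows from Lemmas \ref{simple} and \ref{sum}. We prove (i).

For $d=(c;\mu;\kappa)\in Y$ and $N\ge1$, let $P_Nd$ be obtained from $d$ by replacing $c$ and all $\mu_n,\kappa_n$ with $n<N$ by zeros. With $\varepsilon$ and $\Psi_0$ from Lemma \ref{local}, put
\[
V_N=\{d\in\cD:\ \|P_Nd\|<\varepsilon\}.
\]
These sets are open and convex, contain $0$, increase with $N$ and exhaust $\cD$.

For $d\in V_N$ let $a=\sum_{n\ge0}\mu_n^2$. We start from the point $\Psi_0(P_Nd)$, whose eigenvalues are $k_0^2,\dots,k_{N-1}^2,\ k_N^2+\mu_N,\dots$, and do the following.
\begin{enumerate}
\item Apply $T_n(\,\cdot\,,-a,0)$ for $n=0,1,\dots,N-1$. This is allowed, since the eigenvalues are lowered by the same amount $a\ge0$, beginning with the lowest.
\item Apply $T_n(\,\cdot\,,a+\mu_n,\kappa_n)$ for $n=N-1,\dots,1,0$. This moves the $n$-th eigenvalue to $k_n^2+\mu_n$. At that moment its right neighbor is $k_{n+1}^2+\mu_{n+1}$, which is larger because $\mu\in\cM$. For $n\ge1$ its left neighbor is $k_{n-1}^2-a$, which is smaller because $a+\mu_n\ge\mu_n^2+\mu_n\ge-\frac14$ and $k_n^2-k_{n-1}^2\ge2\pi^2$. So these steps are allowed too.
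\item Add the constant $c$ to the potential. This adds $c$ to the first coordinate of $\Phi$ and leaves the others unchanged.
\end{enumerate}
Call the result $\Psi_N(d)$. The map $\Psi_N:V_N\to X$ is a finite composition of real-analytic maps, and $\Phi(\Psi_N(d))=d$ by Lemma \ref{darboux}.

For $d=0$ every step is trivial, so $\Psi_N(0)=0$. Since $\Psi_N$ is continuous and $\Phi$ is injective near $0$, it follows that $\Psi_N=\Psi_0$ near $0$. By the identity theorem (C), $\Psi_{N+1}=\Psi_N$ on $V_N$. Hence the maps $\Psi_N$ define a single real-analytic map $\Psi:\cD\to X$ with $\Phi\circ\Psi=\mathrm{id}$.

Finally, $\Psi\circ\Phi$ is real-analytic on $X$ and equals the identity near $0$. By (C) it is the identity on all of $X$. Thus $\Phi$ is a bijection of $X$ onto $\cD$ with the real-analytic inverse $\Psi$.
\end{proof}

\end{document}
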